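\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,dx}
\newcommand{\dH}{\,d\mathcal H^{N-1}}
\newcommand{\ds}{\displaystyle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Comparing nonlinear Robin eigenvalues]{Optimal inequalities between nonlinear Robin eigenvalues in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
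Denote by $\lambda_p(\Omega,\beta)$ the first eigenvalue of the $p$-Laplacian with Robin coefficient $\beta^{p-1}$. For $1<q<p<\infty$ and arbitrary $\alpha,\beta>0$, we show that the supremum of $\lambda_p(\Omega,\beta)^{1/p}/\lambda_q(\Omega,\alpha)^{1/q}$ over bounded convex subsets of $\R^N$ equals its supremum over intervals, and that no convex set attains it. This holds for all exponents in the plane, and for $q\ge4/3$ in every dimension $N\ge3$. In the remaining cases we prove the same upper bound when $\alpha$ and $\beta$ exceed an explicit multiple of the Cheeger constant. For $\beta\le\alpha$ the optimal constant is $\pi_p/\pi_q$, and Della Pietra's bound for Dirichlet eigenvalues is the limit $\alpha=\beta\to\infty$. Robin eigenfunctions may have nonconvex superlevel sets, so we replace log-concavity by a weighted Reilly formula, which controls the derivative of the eigenvalue with respect to the exponent.
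\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Given a bounded convex open set $\Omega\subset\R^N$, $1<p<\infty$ and $0<\beta<\infty$, consider the first Robin eigenvalue
\begin{equation}\label{eq:rayleigh}
\lambda_p(\Omega,\beta)=\min_{\varphi\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\ds\int_\Omega|\nabla\varphi|^p\dd+\beta^{p-1}\int_{\partial\Omega}|\varphi|^p\dH}{\ds\int_\Omega|\varphi|^p\dd}.
\end{equation}
Its positive eigenfunctions solve
\[
-\Delta_pu=\lambda_p(\Omega,\beta)u^{p-1}\ \text{ in }\Omega,\qquad
|\nabla u|^{p-2}\partial_\nu u+\beta^{p-1}u^{p-1}=0\ \text{ on }\partial\Omega,
\]
where $\nu$ is the outer normal. Writing the coefficient as $\beta^{p-1}$ makes $\beta$ an inverse length for every $p$:
\begin{equation}\label{eq:scaling}
\lambda_p(\ell\Omega,\beta)=\ell^{-p}\lambda_p(\Omega,\ell\beta),\qquad\ell>0.
\end{equation}
As $\beta\to\infty$, $\lambda_p(\Omega,\beta)$ increases to the Dirichlet eigenvalue $\lambda_p(\Omega)$. On the unit interval the latter equals $\pi_p^p$, with
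\begin{equation}\label{eq:pi}
\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}.
\end{equation}

Confirming a conjecture of Parini \cite{Par17}, Della Pietra \cite{DP26} recently proved that, for $N\ge2$,
\begin{equation}\label{eq:DP}
\frac{\lambda_p(\Omega)^{1/p}}{\lambda_q(\Omega)^{1/q}}<\frac{\pi_p}{\pi_q},\qquad1<q<p<\infty,
\end{equation}
with optimal constant. We show that this bound is the limiting case of a family of optimal inequalities, in which the two eigenvalues carry independent Robin parameters. Put
\[
\F_{p,q}^{\beta,\alpha}(\Omega)=\frac{\lambda_p(\Omega,\beta)^{1/p}}{\lambda_q(\Omega,\alpha)^{1/q}},
\qquad
C_{p,q}(\beta/\alpha)=\sup_{\ell>0}\F_{p,q}^{\beta,\alpha}\big((0,\ell)\big).
\]
By \eqref{eq:scaling}, the supremum depends on $\alpha,\beta$ only through their ratio. In what follows $q'=q/(q-1)$, and $h(\Omega)=\inf_{E\subset\Omega}P(E)/|E|$ is the Cheeger constant.

\begin{theorem}\label{thm:main}
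Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and convex, let $1<q<p<\infty$, and let $\alpha,\beta\in(0,\infty)$. Suppose that at least one of the following holds:
\[
\text{\rm(a)}\ N=2;\qquad\text{\rm(b)}\ q\ge\tfrac43;\qquad\text{\rm(c)}\ \min\{\alpha,\beta\}\ge(q')^3h(\Omega).
\]
Then
\begin{equation}\label{eq:main}
\F_{p,q}^{\beta,\alpha}(\Omega)<C_{p,q}(\beta/\alpha).
\end{equation}
If $\beta\le\alpha$, then $C_{p,q}(\beta/\alpha)=\pi_p/\pi_q$. If $\beta>\alpha$, the constant is larger than $\pi_p/\pi_q$ and is attained by an interval. In both cases it is the limit of $\F_{p,q}^{\beta,\alpha}$ along a sequence of boxes in $\R^N$.
\end{theorem}

Under (a) or (b), therefore, the supremum of $\F_{p,q}^{\beta,\alpha}$ among convex sets is the one-dimensional one, and there is no maximizer. In particular, for every fixed $\beta$ the function
\[
p\longmapsto\frac{\lambda_p(\Omega,\beta)^{1/p}}{\pi_p}
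\]
is strictly decreasing on $(1,\infty)$ when $N=2$, and on $[4/3,\infty)$ when $N\ge3$. Condition (c) holds for all large parameters, so the limit $\alpha=\beta\to\infty$ gives the sharp bound in \eqref{eq:DP} for all exponents and dimensions (Remark \ref{rem:dirichlet}). We expect \eqref{eq:main} to be true without any of (a)--(c), but we have not been able to prove this.

The functional $\F_{p,q}^{\beta,\alpha}$ is not scale invariant, and one may ask for a bound which takes the size of $\Omega$ into account. In the plane we obtain the following.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be bounded, open and convex, let $1<q<p<\infty$, and let $\alpha,\beta\in(0,\infty)$. If $J$ is an interval with $\lambda_p(J,\beta)=\lambda_p(\Omega,\beta)$, then
\begin{equation}\label{eq:plane}
\F_{p,q}^{\beta,\alpha}(\Omega)<\max\Big\{\F_{p,q}^{\beta,\alpha}(J),\frac{\pi_p}{\pi_q}\Big\}.
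\end{equation}
\end{theorem}

Whenever the first entry realizes the maximum, this is optimal among planar convex sets with the given value of $\lambda_p(\Omega,\beta)$; see Corollary \ref{cor:plane}.

\subsection*{Dirichlet boundary conditions}
The ratio in \eqref{eq:DP} was investigated in several classes of sets by Briani, Buttazzo and Prinari \cite{BBP23}. For $p=\infty$, \eqref{eq:DP} becomes the Hersch--Protter inequality, which goes back to \cite{H60}. For $q=1$ it becomes the reverse Cheeger inequality
\begin{equation}\label{eq:buser}
\lambda_p(\Omega)^{1/p}<\frac{\pi_p}2\,h(\Omega),
\end{equation}
established for all bounded convex sets by Brasco \cite{Br20}. After \cite{DP26}, Saracco \cite{Sar26} identified the maximizing sequences in every dimension: up to similarities, they are the ones that converge locally to an infinite slab.

\subsection*{Robin boundary conditions}
Sharp one-dimensional bounds for a single Robin eigenvalue in terms of geometric quantities are known. Lower bounds involving the inradius were proved by Savo \cite{Sav20}, Li and Wang \cite{LW21}, and Della Pietra and Piscitelli \cite{DPP}. For upper bounds of P\'olya type, involving volume and perimeter, see \cite{DP24} and its references. We are not aware of earlier sharp upper bounds for the ratio of two Robin eigenvalues with different exponents in $(1,\infty)$.

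The argument of \cite{DP26} needs the level sets of the eigenfunction to have nonnegative mean curvature, and obtains this from log-concavity. For Robin conditions that tool is missing. Andrews, Clutterbuck and Hauer \cite{ACH20} showed that, already for $N=p=2$, the first eigenfunction of a convex set can have nonconvex superlevel sets. The positive results of \cite{CF21,YZ26} concern the Laplacian on regular, uniformly convex sets, with $\beta$ large depending on the set.

\subsection*{Idea of the proof of \eqref{eq:main}}
We move the exponent and the Robin parameter together, along a curve dictated by the one-dimensional problem. Normalize the eigenvalue and the $L^p$ norm of the eigenfunction $u$ to one. The derivative along the curve is then governed by the entropy
\[
\int_\Omega u^p\,w\log w\dd,\qquad w=|\nabla\log u|^p.
\]
As in \cite{H60,DP26}, we use the first order equation satisfied by $V=-u^{1-p}|\nabla u|^{p-2}\nabla u$. We estimate the entropy by integrating the divergence of
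\[
u^p\big(c(|V|)\,DV\,V-a(|V|)\,V\big),
\]
with $a$ and $c$ chosen so that nothing is lost on the extremal interval. This is a weighted form of Reilly's formula \cite{Rei77}. Related identities were used for the $p$-Laplacian in \cite{CM18}, and for the Robin Laplacian in \cite{LP25}. No information on the level sets of $u$ is required.

One boundary term has no pointwise sign. If $N=2$ it can be integrated by parts along the boundary curve, whatever $c$ is. If $N\ge3$ we use the fact that $|V|\ge\beta^{p-1}$ on $\partial\Omega$, while on an interval $|V|\le\beta^{p-1}$ everywhere. This allows us to keep $c$ constant on the range of the boundary values. We must then solve a differential inequality for $a$, and this is the only point where (b) or (c) is needed.

\subsection*{Plan of the paper}
The functions $a$ and $c$ are built in Section \ref{sec:1d}. Section \ref{sec:eigen} describes how the eigenvalue depends on the exponent, the parameter and the set. The entropy is estimated in Section \ref{sec:field}, and Section \ref{sec:proof} deduces \eqref{eq:main} and \eqref{eq:plane}. Optimality is discussed in Section \ref{sec:sharp}, and what remains open in Section \ref{sec:further}.

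\section{The one-dimensional problem}\label{sec:1d}
Fix $p>1$ and write $r=p'$. For $\sigma\ge0$ let
\[
w(\sigma)=\sigma^r,\qquad S(\sigma)=1+(p-1)w(\sigma),\qquad k(\sigma)=\frac\sigma{S(\sigma)}.
\]
Primes on functions denote derivatives in $\sigma$. The function $S$ is convex, $\sigma S'=pw$, and $k'=(1-w)/S^2$. Euler's beta integral and the identity $\int_0^\infty k'\,d\sigma=0$ give
\begin{equation}\label{eq:integrals}
\int_0^\infty\frac{d\sigma}S=\frac{\pi_p}2,\qquad
\int_0^\infty\frac{d\sigma}{S^2}=\int_0^\infty\frac{w\,d\sigma}{S^2}=\frac{\pi_p}{2p}.
\end{equation}
We shall describe the eigenvalue of an interval through the two functions
\[
L(b)=2\int_0^b\frac{d\sigma}S,\qquad m_1(b)=\frac{k(b)}{\int_0^bS^{-2}\,d\sigma},\qquad b>0.
\]
Note that $m_1(b)$ is the mean of $1-w$ over $(0,b)$ with respect to $S^{-2}d\sigma$. Hence $m_1'<0$, $m_1(0^+)=1$ and $m_1(\infty)=0$.

\begin{lemma}\label{lem:gamma}
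Define $\gamma_p$ by $\int_0^\infty(w\log w-\gamma_p)S^{-2}\,d\sigma=0$. Then
\[
\gamma_p=p+p^2\frac d{dp}\log\pi_p\qquad\text{and}\qquad\gamma_p>\log6.
\]
\end{lemma}
\begin{proof}
At fixed $\sigma$ we have $\partial_pS=w-\frac1pw\log w$. The formula follows by differentiating the first identity in \eqref{eq:integrals} and using the other two. With $x=1/r\in(0,1)$, \eqref{eq:pi} then gives
\[
\gamma_p=\log\frac{1-x}x+\frac1x-\pi\cot(\pi x)=\log\frac{1-x}x+\sum_{j\ge1}\frac{2x}{j^2-x^2}.
\]
Expanding in powers of $x$ and pairing consecutive terms,
\[
\log(1-x)+\frac{2x}{1-x^2}=x-\frac{x^2}2+\frac{5x^3}3-\frac{x^4}4+\dots\ge x-\frac{x^2}2+x^3\ge\frac{15}{16}x.
\]
The terms with $j\ge2$ add up to at least $(\pi^2/3-2)x$. Thus
\[
\gamma_p\ge2.22\,x-\log x\ge1+\log2.22>\log6.\qedhere
\]
\end{proof}

For the rest of the section fix $\gamma\ge\gamma_p$, and set
\begin{gather*}
G=w\log w-\gamma,\qquad
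B=-\frac1k\int_0^\sigma\frac G{S^2},\qquad
A=-\frac2{k^2}\int_0^\sigma\frac{kG}{S^2},\\
c_0=\frac{A-B}S,\qquad\chi=B-\log w-p,\qquad\mu=\inf_{(0,\infty)}\chi.
\end{gather*}
The functions $A$ and $B$ extend continuously to the origin, with $A(0)=B(0)=\gamma$. Since $(k^2A)'=2k(kB)'$,
\begin{equation}\label{eq:AB}
k^2(A-B)=\int_0^\sigma k^2B'.
\end{equation}

We call a pair $(a,c)$ \emph{admissible} if $a$ and $c$ are continuous on $[0,\infty)$ and piecewise $C^1$ on $(0,\infty)$, and if
\begin{equation}\label{eq:admissible}
a'\ge0,\qquad c\ge0,\qquad(\sigma c)'>0,\qquad(w-1)a-G\ge\frac{(\sigma a')^2}{4(\sigma c)'}.
\end{equation}
At the finitely many corners, \eqref{eq:admissible} is required on each side.

\begin{lemma}\label{lem:profiles}
On $(0,\infty)$ we have $A'>0$, $B'>0$ and $A>B$. The pair $(A,c_0)$ is admissible.
\end{lemma}
\begin{proof}
Write $Y_1=B$, $Y_2=A$ and $N_j=(w-1)Y_j-G$. From $(k^jY_j)'=-jk^{j-1}G/S^2$ we get
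\begin{equation}\label{eq:Nj}
\sigma SY_j'=jN_j.
\end{equation}
We claim that $N_j>0$. At $\sigma=1$ we have $N_j=\gamma$. For $\sigma\ne1$ put $Q=G/(w-1)$, so that $N_j=(w-1)(Y_j-Q)$. Then
\[
\frac{dQ}{dw}=\frac{w-1-\log w+\gamma}{(w-1)^2}>0,\qquad
\big(k^j(Y_j-Q)\big)'=-k^jQ'<0.
\]
The function $k^j(Y_j-Q)$ vanishes at $0$, so it is negative on $(0,1)$. As $k^jQ\to0$ at infinity, it is positive on $(1,\infty)$ provided that $\lim_{\sigma\to\infty}k^jY_j\ge0$. For $j=1$ this is the assumption $\gamma\ge\gamma_p$. Hence $B'>0$, and $A>B>0$ by \eqref{eq:AB}. This gives the condition for $j=2$, and the claim follows.

Finally, $\sigma c_0=k(A-B)$ and $(w-1)(A-B)=N_2-N_1$. By \eqref{eq:Nj},
\[
(\sigma c_0)'=\frac{(N_1-N_2)+(2N_2-N_1)}{S^2}=\frac{N_2}{S^2},\qquad\sigma A'=\frac{2N_2}S.
\]
So the last condition in \eqref{eq:admissible} holds with equality.
\end{proof}

\begin{lemma}\label{lem:chi}
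The function $\chi$ is positive, and there is $b^*\in(0,\infty]$ such that $\chi'<0$ on $(0,b^*)$ and $\chi'>0$ on $(b^*,\infty)$. Moreover:
\begin{enumerate}
\item if $\gamma=\gamma_p$, then $b^*=\infty$ and $\mu=0$;
\item every $b\in(0,\infty)$ equals $b^*$ for some $\gamma>\gamma_p$;
\item $\sigma B'/w$ is decreasing on $(0,b^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiate $(\sigma B)'S-\sigma BS'=-G$ and use $\sigma^2S''=rw$. This gives
\begin{equation}\label{eq:second}
(\sigma^2B')'=\frac{rw}S(\chi+p-1),\qquad(\sigma^2\chi')'=\frac rS(w\chi-1).
\end{equation}
By \eqref{eq:Nj}, $\sigma B'\to0$ at the origin, so $\sigma\chi'=\sigma B'-r$ is negative near $0$. Let $b^*$ be the first zero of $\chi'$, or $b^*=\infty$ if there is none. If $b^*<\infty$, then at $b^*$ we have $w\chi\ge1$ by \eqref{eq:second}, and $(w\chi)'=w'\chi>0$. Hence $w\chi>1$ and $\chi'>0$ immediately after $b^*$. As long as these two inequalities hold, both $w\chi$ and $\sigma^2\chi'$ increase. They therefore hold on all of $(b^*,\infty)$.

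Let $\gamma=\gamma_p$. Then $k\chi\to0$ at infinity, and
\[
\frac{(k\chi)'}{k'}=\frac{\log w+p+r-\gamma}{w-1}\longrightarrow0.
\]
So $\chi\to0$ by l'H\^opital's rule. This excludes $b^*<\infty$, and proves (1) together with $\chi>0$. For general $\gamma$, displaying the dependence on it,
\[
\chi_\gamma=\chi_{\gamma_p}+\frac{\gamma-\gamma_p}{m_1}>0.
\]
Since $\chi_{\gamma_p}'(b)<0<(1/m_1)'(b)$, there is $\gamma>\gamma_p$ with $\chi_\gamma'(b)=0$. This is (2).

By \eqref{eq:second},
\begin{equation}\label{eq:mean}
\frac{\sigma B'(\sigma)}{w(\sigma)}=r\int_0^1y^r\,\frac{\chi(y\sigma)+p-1}{S(y\sigma)}\,dy.
\end{equation}
The function $(\chi+p-1)/S$ decreases on $(0,b^*)$, which gives (3).
\end{proof}

The pair $(A,c_0)$ is sufficient in the plane. In higher dimension we need $c$ to be eventually constant.

\begin{lemma}\label{lem:extension}
Let $b>0$, and suppose that $r\le4$ or $b^{r-1}\ge r^3/2$. There is an admissible pair $(a,c)$ such that $c$ equals a constant $\bar c\ge c_0(b)$ on $[b,\infty)$, and
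\[
a(b)-\bar c\,S(b)=\mu+p+\log w(b).
\]
\end{lemma}
\begin{proof}
Put $w_b=w(b)$ and $\bar c=c_0(b)+(\chi(b)-\mu)/S(b)$. Then
\begin{equation}\label{eq:Ab}
A(b)=\bar c\,S(b)+\mu+p+\log w_b.
\end{equation}

\noindent\textbf{Step 1: a lower bound for $\bar c$.}
Let $g=\sigma B'=\sigma\chi'+r$ and $\xi=\min\{g(b)/r,1\}\in(0,1]$. By Lemma \ref{lem:chi}, $g/w$ decreases and $g<r$ on $(0,b^*)$, while $g\ge r$ on $[b^*,\infty)$. Whether $b\le b^*$ or $b>b^*$, it follows that $g\ge r\xi w/w_b$ on $(0,b)$. Using \eqref{eq:AB} and $k(\sigma)/k(b)\ge\sigma/b$ on this interval, we find
\begin{equation}\label{eq:low1}
B(b)-\gamma=\int_0^b\frac g\sigma\,d\sigma\ge\xi,\qquad
A(b)-B(b)\ge\frac1{b^2}\int_0^b\sigma g\,d\sigma\ge\frac{r\xi}{r+2}.
\end{equation}
If $\xi<1$, then $b<b^*$ and $g\le r\xi w/w_b$ on $(b,b^*)$. In particular $w(b^*)\ge w_b/\xi$, and
\begin{equation}\label{eq:low2}
\chi(b)-\mu\ge\int_{w_b}^{w_b/\xi}\Big(1-\frac{\xi w}{w_b}\Big)\frac{dw}w=\xi-1-\log\xi.
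\end{equation}
This is trivially true for $\xi=1$ as well. With $\kappa=(2r+2)/(r+2)$, we conclude that
\begin{equation}\label{eq:E}
\bar c\,S(b)\ge E:=\kappa\xi-1-\log\xi\ge\max\{\log\kappa,(\kappa-1)\xi\}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the key estimate.} We show that
\begin{equation}\label{eq:key}
\bar c\,e^{A(b)}\ge\frac{r^2}4.
\end{equation}
Suppose first that $r\le4$. By Lemma \ref{lem:gamma}, \eqref{eq:low1}, \eqref{eq:low2} and $\mu\ge0$,
\[
e^{-B(b)}\le\frac{e^{-\xi}}6,\qquad w_be^{-B(b)}=e^{-p-\chi(b)}\le e^{1-p}\,\xi e^{-\xi}.
\]
Since $(p-1)e^{1-p}=pe^{1-p}/r\le1/r$, the second inequality in \eqref{eq:low1} yields
\[
S(b)e^{-A(b)}\le e^{-\kappa\xi}\Big(\frac16+\frac\xi r\Big)\le\frac{e^{-\kappa\xi}}r\Big(\frac23+\xi\Big).
\]
By \eqref{eq:E}, it is enough to prove that $4Ee^{\kappa\xi}/r\ge\frac23+\xi$ for all $\xi\in(0,1]$. At fixed $\xi$,
\[
\frac\partial{\partial r}\log(Ee^{\kappa\xi})=\frac2{(r+2)^2}\Big(\frac\xi E+\xi\Big)
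\le\frac2{(r+2)^2}\,\frac\kappa{\kappa-1}=\frac{4(r+1)}{r(r+2)^2}\le\frac1r.
\]
We may therefore take $r=4$, and we have to check that
\[
U(\xi):=\tfrac53\xi-1-\log\xi-\big(\tfrac23+\xi\big)e^{-5\xi/3}\ge0\qquad\text{on }(0,1].
\]
We have $U''=\xi^{-2}-\frac{25}9(\xi-\frac8{15})e^{-5\xi/3}$. The subtracted term increases on $(0,1]$ and is less than $1/2$ at $\xi=1$, so $U''\ge1/2$. Moreover
\[
U(\tfrac12)=\log2-\tfrac16-\tfrac76e^{-5/6}>0.019,\qquad
0<U'(\tfrac12)=\tfrac{17}{18}e^{-5/6}-\tfrac13<0.08.
\]
Taylor's formula gives $U\ge U(\frac12)-U'(\frac12)^2>0$.

Suppose now that $r>4$ and $b^{r-1}\ge r^3/2$, so that $b>1$. On $(0,1]$ we have $\chi+p-1\ge\gamma-1>3/4$ and $S\le4/3$. By \eqref{eq:mean}, $g\ge\frac9{16}\frac r{r+1}w$ there. Arguing as in \eqref{eq:low1},
\[
c_0(1)\ge\frac34\int_0^1\sigma g\,d\sigma\ge\frac{27}{64}\,\frac r{(r+1)(r+2)}\ge\frac1{5r}.
\]
As $\sigma c_0$ increases, $\bar c\ge1/(5rb)$. Also $e^{A(b)}\ge e\,b^r$ by \eqref{eq:Ab}. Hence $\bar c\,e^{A(b)}\ge b^{r-1}/(2r)$, and \eqref{eq:key} follows.

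\medskip
\noindent\textbf{Step 3: the pair.}
Let $\delta=2\log\frac52-\frac15=1.63\ldots$ and $w_1=e^{A(b)-\delta}$. Then $w_1>1$, because $A(b)>\log6>\delta$. Also $w_1>w_b$: indeed $\log(2/\kappa)\le1/(r+1)<p-1$, so \eqref{eq:Ab} and \eqref{eq:E} give
\[
A(b)-\log w_b\ge p+\log\kappa>1+\log2>\delta.
\]
With $x=\sqrt{w/w_1}$, define
\[
(a,c)=\begin{cases}\big(A,\ c_0+\bar c-c_0(b)\big)&\text{on }[0,b],\\[2pt]
\big(A(b)+\frac45(x-1)_+,\ \bar c\big)&\text{on }[b,\infty).\end{cases}
\]
Only the last condition in \eqref{eq:admissible} needs to be checked. On $(0,b]$ it follows from Lemma \ref{lem:profiles}, since $(\sigma c)'\ge(\sigma c_0)'$.

For $w\ge w_1$ we have $a-\log w=\delta+\frac45(x-1)-2\log x\ge1$, the minimum being at $x=5/2$. Using $1+\log w-\gamma\le we^{-\gamma}$, we get
\[
(w-1)a-G=(w-1)(a-\log w)-\log w+\gamma\ge\tfrac56w.
\]
On the other hand, by \eqref{eq:key},
\[
\frac{(\sigma a')^2}{4(\sigma c)'}=\frac{r^2x^2}{25\,\bar c}\le\frac4{25}e^{A(b)}x^2=e^{-1/5}w\le\tfrac56w.
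\]

For $w_b\le w\le w_1$ we have $a'=0$. The function $(w-1)A(b)-G$ is concave in $w$, and we have just seen that it is nonnegative at both endpoints. So it is nonnegative in between.
\end{proof}

\section{The eigenfunction and the variation of the eigenvalue}\label{sec:eigen}
It is convenient to work with
\[
\psi_\Omega(p,t)=\frac1p\log\lambda_p(\Omega,e^t).
\]
Directly from \eqref{eq:rayleigh},
\begin{equation}\label{eq:lip}
0\le\psi_\Omega(p,t_2)-\psi_\Omega(p,t_1)\le\frac{t_2-t_1}{p'}\qquad\text{for }t_1\le t_2.
\end{equation}

Let $\Omega$ be smooth, bounded and convex, and fix $(p,t)$. A nonnegative first eigenfunction $u$ has H\"older continuous gradient up to the boundary and is positive in $\overline\Omega$; see \cite{Le06,Lie88,Vaz84}. By the boundary condition, $K=\{\nabla u=0\}$ does not meet $\partial\Omega$. Away from $K$ the problem is a nondegenerate elliptic one, so $u\in C^\infty(\overline\Omega\setminus K)$.

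Let $\phi(\tilde p,\tilde t)$ be $1/\tilde p$ times the logarithm of the quotient \eqref{eq:rayleigh} of this fixed function $u$, computed with exponent $\tilde p$ and parameter $e^{\tilde t}$. Then $\phi$ is of class $C^1$, and
\begin{equation}\label{eq:touch}
\psi_\Omega\le\phi,\qquad\text{with equality at }(p,t).
\end{equation}
We write $\partial_p\phi$ and $\partial_t\phi$ for its derivatives at $(p,t)$. They do not change if $\Omega$, $u$ and $\beta=e^t$ are rescaled as in \eqref{eq:scaling}. The same is true of
\begin{equation}\label{eq:b}
b=\exp\big((p-1)(t-\psi_\Omega(p,t))\big).
\end{equation}
When computing these quantities we always use the normalization
\begin{equation}\label{eq:normal}
\lambda_p(\Omega,\beta)=1,\qquad\int_\Omega u^p\dd=1,\qquad\text{so that }b=\beta^{p-1}.
\end{equation}
We then set
\[
f=u^p,\quad v=-\log u,\quad V=|\nabla v|^{p-2}\nabla v,\quad\sigma=|V|,\quad m=b\int_{\partial\Omega}f\dH,
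\]
and $\mathbf e=V/\sigma$ outside $K$. The functions of Section \ref{sec:1d} will be evaluated at $\sigma=\sigma(x)$ unless another argument is shown. For instance, $w=|\nabla v|^p$. The eigenvalue problem reads
\begin{equation}\label{eq:riccati}
\diver V=S,\qquad\nabla f=-fS'\,\mathbf e,\qquad V\cdot\nu=b\ \text{ on }\partial\Omega,
\end{equation}
pointwise outside $K$. Moreover $\diver(fV)=f(1-w)$ weakly in all of $\Omega$, and $\int_\Omega fw\dd=1-m$. In particular $0<m<1$.

\begin{lemma}\label{lem:derivative}
Let $\Omega$ be smooth, bounded and convex, or an interval. Then $\psi_\Omega$ is continuous and, for every $\gamma\ge\gamma_p$,
\begin{equation}\label{eq:derivative}
r\,\partial_t\phi=m,\qquad
p^2\partial_p\phi=\gamma-p+\int_\Omega fG\dd+m\big(p+\log w(b)\big).
\end{equation}
\end{lemma}
\begin{proof}
Upper semicontinuity follows from \eqref{eq:touch}. Let $(p_j,t_j)\to(p,t)$, and let $u_j$ be eigenfunctions with unit $L^{p_j}$ norm. Along a subsequence they converge to some $\bar u$ weakly in $W^{1,s}(\Omega)$ for every $s<p$. Taking $s$ close to $p$, they converge strongly in $L^{\bar p}(\Omega)$ and $L^{\bar p}(\partial\Omega)$ for some $\bar p>p$. By H\"older's inequality,
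\[
\|\nabla\bar u\|_s\le|\Omega|^{1/s-1/p}\liminf_j\|\nabla u_j\|_{p_j}.
\]
Letting $s\uparrow p$ and using $\bar u$ in \eqref{eq:rayleigh} gives lower semicontinuity.

The first formula in \eqref{eq:derivative} is immediate. Under \eqref{eq:normal},
\[
p\,\partial_p\phi=\int_\Omega|\nabla u|^p\log|\nabla u|\dd+b\int_{\partial\Omega}u^p\log(\beta u)\dH-\int_\Omega u^p\log u\dd.
\]
Testing the equation with $u\log u$ gives
\[
\int_\Omega|\nabla u|^p(1+\log u)\dd+b\int_{\partial\Omega}u^p\log u\dH=\int_\Omega u^p\log u\dd.
\]
Hence $p^2\partial_p\phi=\int_\Omega fw\log w\dd-p(1-m)+m\log w(b)$, which is the second formula.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $I=(0,1)$. The function $\psi_I$ is smooth, and $t\mapsto\psi_I(p,t)$ increases from $-\infty$ to $\log\pi_p$. Its derivative $\partial_t\psi_I$ decreases from $1/r$ to $0$, with $\partial_t^2\psi_I<0$, and $e^t\partial_t\psi_I\to2$ as $t\to\infty$. For every $\gamma\ge\gamma_p$, and with $b$ as in \eqref{eq:b},
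\begin{equation}\label{eq:interval}
p^2\partial_p\psi_I+r\chi(b)\,\partial_t\psi_I=\gamma-p.
\end{equation}
\end{lemma}
\begin{proof}
After the normalization \eqref{eq:normal}, $V$ increases from $-b$ to $b$ with $dV/dx=S$. So the interval has length $L(b)$, and $fS$ is constant. Undoing the normalization,
\[
e^{\psi_I}=L(b),\qquad e^t=b^{r-1}L(b).
\]
The second relation defines $b$ as a smooth function of $(p,t)$, with $\partial_tb>0$ and range $(0,\infty)$. This proves the first assertion. Taking $\sigma$ as integration variable gives
\[
m=m_1(b),\qquad\int fG\dd=-mB(b).
\]
By \eqref{eq:touch}, $\psi_I$ and $\phi$ have the same gradient at $(p,t)$. Thus \eqref{eq:derivative} yields \eqref{eq:interval} and $\partial_t\psi_I=m_1(b)/r$. Finally, by \eqref{eq:integrals},
\[
e^t\partial_t\psi_I=\frac{w(b)L(b)}{rS(b)\int_0^bS^{-2}\,d\sigma}\longrightarrow2\qquad\text{as }b\to\infty.\qedhere
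\]
\end{proof}

For smooth convex sets in dimension $N\ge2$, let $\II\ge0$ be the second fundamental form of the boundary and let $H=\tr\II$. Under \eqref{eq:normal}, define the remainder
\[
\mathcal R=\mathcal R(\Omega,p,t,\gamma)=b^2c_0(b)\int_{\partial\Omega}fH\dH\ge0.
\]
The next lemma will give strict inequalities for nonsmooth sets.

\begin{lemma}\label{lem:approx}
Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and convex. Let $\Omega_j\supset\Omega$ be smooth convex open sets converging to $\Omega$ in the Hausdorff distance. Then $\psi_{\Omega_j}\to\psi_\Omega$ pointwise. If $p$ and $\gamma\ge\gamma_p$ are fixed and $(t_j)$ is bounded, then
\[
\liminf_j\mathcal R(\Omega_j,p,t_j,\gamma)>0.
\]
\end{lemma}
\begin{proof}
Assume $0\in\Omega$, and let $\varrho,\varrho_j$ be the gauges of $\Omega,\Omega_j$. The maps $x\mapsto\varrho(x)x/\varrho_j(x)$ send $\Omega$ onto $\Omega_j$ and are uniformly bi-Lipschitz. By convexity, $\nabla\varrho_j\to\nabla\varrho$ wherever $\varrho$ is differentiable. Hence the differentials of these maps tend to the identity a.e.\ in $\Omega$ and $\mathcal H^{N-1}$-a.e.\ on $\partial\Omega$.

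Pulled back to $\Omega$, the quotients \eqref{eq:rayleigh} thus have uniformly bounded and nondegenerate coefficients, which converge almost everywhere. Dominated convergence gives $\limsup_j\psi_{\Omega_j}\le\psi_\Omega$. For the opposite inequality, take a weak $W^{1,p}$ limit of the pulled back normalized eigenfunctions. The convergence is strong in $L^p(\Omega)$ and $L^p(\partial\Omega)$, and the gradients multiplied by the coefficients converge weakly in $L^p$. Lower semicontinuity of the norm concludes.

For the second assertion, normalize each $\Omega_j$ as in \eqref{eq:normal}. By the first part and \eqref{eq:lip}, the numbers $b$ stay in a compact subset of $(0,\infty)$, and $B_\rho\subset\Omega_j\subset B_R$ for fixed $\rho,R>0$. The integral of $H$ is a multiple of a quermassintegral, so it is at least its value on $B_\rho$ \cite{Sch14}. It remains to bound $u$ from below, uniformly in $j$.

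The Sobolev inequality holds uniformly on these sets, so $u$ is bounded in $L^{\bar p}$ for some $\bar p>p$. Hence $\int_{(1-\varepsilon)\Omega_j}u^p\dd\ge1/2$ for a fixed $\varepsilon\in(0,1/2)$. The convex set $(1-\varepsilon)\Omega_j$ is at distance at least $\varepsilon\rho$ from $\partial\Omega_j$. The Harnack inequality \cite{Tru67} then bounds $u$ from below on $\overline B_{\rho/2}$.

Now let $T>0$, and let $x$ be a maximum point of $v-T|\cdot|$ in $\overline\Omega_j\setminus B_{\rho/2}$. If $x$ is interior to this set, then $\nabla v(x)=Tx/|x|$ and
\[
(p-1)T^p<\Delta_pv(x)\le\frac{2(N-1)}\rho\,T^{p-1}.
\]
If $x\in\partial\Omega_j$, then $\nabla v(x)=Tx/|x|+\vartheta\nu$ with $\vartheta\ge0$. Since $x\cdot\nu\ge\rho$, we get $|\nabla v|\ge T$ and $\nabla v\cdot\nu\ge\rho|\nabla v|/R$ at $x$. Thus $b\ge\rho T^{p-1}/R$. Both alternatives are impossible for a large $T$ independent of $j$. So $|x|=\rho/2$, and $v$ is uniformly bounded from above.
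\end{proof}

\section{A vector field upper bound}\label{sec:field}
In this section $\Omega\subset\R^N$, $N\ge2$, is smooth, bounded and convex, \eqref{eq:normal} holds, and $\gamma\ge\gamma_p$. On $\partial\Omega$ we split $V=b\nu+\tau$, with $\tau$ tangent. In particular
\[
\sigma^2=b^2+|\tau|^2\ge b^2\qquad\text{on }\partial\Omega.
\]

\begin{lemma}\label{lem:field}
Every admissible pair $(a,c)$ satisfies
\begin{equation}\label{eq:field}
\begin{split}
\int_\Omega fG\dd\le{}&b\int_{\partial\Omega}f\big(cS-a-c\diver_{\partial\Omega}\tau\big)\dH\\
&-\int_{\partial\Omega}fc\,\big(b^2H+\II(\tau,\tau)\big)\dH.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $DV=(\partial_jV_i)_{ij}$ and $W=f(c\,DV\,V-aV)$. Outside $K$ we have $\nabla\sigma=DV^T\mathbf e$, and \eqref{eq:riccati} gives
\[
\diver(f\,DV\,V)=f\tr\big((DV)^2\big)+fS'\,V\cdot\nabla\sigma-fS'\,\mathbf e\cdot DV\,V=f\tr\big((DV)^2\big).
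\]
Therefore
\[
\frac{\diver W}f=(w-1)a-\sigma a'\,\mathbf e\cdot DV\mathbf e+c\tr\big((DV)^2\big)+\sigma c'\,\mathbf e\cdot(DV)^2\mathbf e.
\]
This holds almost everywhere. Indeed, on a level set of $\sigma$ corresponding to a corner of $a$ or $c$, we have $\nabla\sigma=0$ a.e., and either one-sided derivative may be used.

We can write $DV=PD^2v$, where
\[
P=|\nabla v|^{p-2}\big(\mathrm{Id}+(p-2)\mathbf e\otimes\mathbf e\big)
\]
is positive definite and has $\mathbf e$ as an eigenvector. The matrix $M=P^{1/2}D^2v\,P^{1/2}$ is symmetric, and $DV=P^{1/2}MP^{-1/2}$. With $z=\mathbf e\cdot M\mathbf e$ it follows that
\[
\mathbf e\cdot DV\mathbf e=z,\qquad\tr\big((DV)^2\big)=|M|^2\ge\mathbf e\cdot(DV)^2\mathbf e=|M\mathbf e|^2\ge z^2.
\]
Using \eqref{eq:admissible}, we obtain
\begin{equation}\label{eq:divW}
\frac{\diver W}f\ge(w-1)a-\sigma a'z+(\sigma c)'z^2\ge G.
\end{equation}

To deal with $K$, let $0<2\varepsilon<b$. Take a smooth nondecreasing function $\eta$ equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Put $c_\varepsilon=\eta c$, and define $a_\varepsilon$ by $a_\varepsilon'=\eta a'$ and $a_\varepsilon=a$ on $[2\varepsilon,\infty)$. The corresponding field $W_\varepsilon$ is the sum of $-a_\varepsilon(0)fV$ and of a Lipschitz field vanishing near $K$, so the divergence theorem applies to it. Since $(\sigma c_\varepsilon)'\ge\eta(\sigma c)'$, the computation leading to \eqref{eq:divW} gives
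\[
\diver W_\varepsilon\ge f\big(G+(w-1)(a_\varepsilon-a)\big)\qquad\text{a.e.\ in }\Omega.
\]
On $K$ this follows from $\diver W_\varepsilon=-a_\varepsilon(0)f$ and $-a(0)\ge G(0)$. We have $W_\varepsilon=W$ on $\partial\Omega$, and $a_\varepsilon\to a$ uniformly. Hence
\[
\int_\Omega fG\dd\le\int_{\partial\Omega}W\cdot\nu\dH.
\]

Differentiating $V\cdot\nu=b$ along $\tau$ gives $\nu\cdot DV\tau=-\II(\tau,\tau)$. Moreover
\[
\nu\cdot DV\nu=\diver V-\diver_{\partial\Omega}V=S-bH-\diver_{\partial\Omega}\tau.
\]
Substituting these in $W\cdot\nu=f(bc\,\nu\cdot DV\nu+c\,\nu\cdot DV\tau-ab)$ proves \eqref{eq:field}.
\end{proof}

We can now compare a convex set with the identity \eqref{eq:interval}.

\begin{proposition}\label{prop:differential}
If $N=2$, then
\begin{equation}\label{eq:diff2}
p^2\partial_p\phi+r\chi(b)\,\partial_t\phi\le\gamma-p-\mathcal R.
\end{equation}
If $N=2$, or $r\le4$, or $b^{r-1}\ge r^3/2$, then
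\begin{equation}\label{eq:diffN}
p^2\partial_p\phi+r\mu\,\partial_t\phi\le\gamma-p-\mathcal R.
\end{equation}
\end{proposition}
\begin{proof}
Let $N=2$, and apply Lemma \ref{lem:field} to $(A,c_0)$. On the boundary, $c_0S-A=-B\le-B(b)$. Identify $\tau$ with its component along the unit tangent, and let
\[
\Gamma(\tau)=\int_0^\tau c_0\big(\sqrt{b^2+y^2}\big)\,dy.
\]
Then $c_0\diver_{\partial\Omega}\tau$ is the arclength derivative of $\Gamma(\tau)$. By \eqref{eq:riccati},
\[
\int_{\partial\Omega}fc_0\diver_{\partial\Omega}\tau\,d\mathcal H^1=\int_{\partial\Omega}f\,\frac{S'}\sigma\,\tau\,\Gamma(\tau)\,d\mathcal H^1\ge0.
\]
Also $c_0(b^2H+\II(\tau,\tau))=\sigma^2c_0H\ge b^2c_0(b)H$, since $\sigma c_0$ increases. Thus
\[
\int_\Omega fG\dd\le-mB(b)-\mathcal R,
\]
and \eqref{eq:derivative} gives \eqref{eq:diff2}. As $\mu\le\chi(b)$ and $\partial_t\phi>0$, \eqref{eq:diffN} follows.

In the other two cases we take the pair of Lemma \ref{lem:extension}. On the boundary we then have $c=\bar c\ge c_0(b)$ and $a\ge a(b)$. Since $|\tau|^2/\sigma\ge\sigma-b$ and $S$ is convex,
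\[
\int_{\partial\Omega}f\diver_{\partial\Omega}\tau\dH=\int_{\partial\Omega}fS'\,\frac{|\tau|^2}\sigma\dH\ge\int_{\partial\Omega}f\big(S-S(b)\big)\dH.
\]
Hence \eqref{eq:field} gives
\[
\int_\Omega fG\dd\le m\big(\bar c\,S(b)-a(b)\big)-\mathcal R=-m\big(\mu+p+\log w(b)\big)-\mathcal R.
\]
By \eqref{eq:derivative}, this is \eqref{eq:diffN}.
\end{proof}

\section{Proof of the main inequalities}\label{sec:proof}
From now on $s\in[q,p]$ is a running exponent, $s'=s/(s-1)$, and a dot denotes $d/ds$. The objects $\chi$, $\mu$ and $\mathcal R$ are formed with the exponent $s$ and a number $\gamma(s)\ge\gamma_s$. We fix smooth convex sets $\Omega_j\supset\Omega$ converging to $\Omega$; see \cite{Sch14}.

We shall use the following elementary fact twice. Let $D_j$ be continuous functions on $[q,p]$ whose upper right Dini derivatives are at most $-d_j(s)\le0$ on $[q,p)$. Suppose that $\liminf_jd_j(s)>0$ for every $s$. Then each $D_j$ is nonincreasing, and Fatou's lemma gives
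\begin{equation}\label{eq:fatou}
\liminf_j\big(D_j(q)-D_j(p)\big)\ge\int_q^p\liminf_j(-\dot D_j)\,ds>0.
\end{equation}

\begin{proposition}\label{prop:main}
Under the assumptions of Theorem \ref{thm:main}, inequality \eqref{eq:main} holds. Moreover $C_{p,q}(\beta/\alpha)=\pi_p/\pi_q$ if $\beta\le\alpha$. If $\beta>\alpha$, then $C_{p,q}(\beta/\alpha)>\pi_p/\pi_q$, and this value is attained by an interval.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:interval}, $\F_{p,q}^{\beta,\alpha}((0,\ell))\to\pi_p/\pi_q$ as $\ell\to\infty$. Since $\F_{p,q}^{\beta,\alpha}\le\F_{p,q}^{\beta,\beta}$ when $\beta<\alpha$, we may assume that $\beta\ge\alpha$.

\medskip
\noindent\textbf{Step 1: the curve.}
We construct $C^1$ functions $t,\Theta$ on $[q,p]$ and numbers $\gamma(s)\ge\gamma_s$ such that
\begin{equation}\label{eq:curve}
t(q)=\log\alpha,\quad t(p)=\log\beta,\quad s^2\dot t=s'\mu,\quad s^2\dot\Theta=\gamma(s)-s.
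\end{equation}
If $\beta=\alpha$, we take $t$ constant, $\gamma(s)=\gamma_s$ and $\Theta=\log\pi_s$. Then \eqref{eq:curve} holds by Lemmas \ref{lem:gamma} and \ref{lem:chi}(1).

Let $\beta>\alpha$. For $0<\theta<1/q'$, Lemma \ref{lem:interval} provides a unique $t_\theta(s)$, smooth in $(\theta,s)$, with
\begin{equation}\label{eq:slope}
\partial_t\psi_I(s,t_\theta(s))=\theta.
\end{equation}
As $\theta\to0$ we have $\theta e^{t_\theta(s)}\to2$, so that $t_\theta(p)-t_\theta(q)\to0$. As $\theta\to1/q'$ we have $t_\theta(q)\to-\infty$, while $t_\theta(p)$ stays bounded because $1/q'<1/p'$. We can therefore fix $\theta$ with $t_\theta(p)-t_\theta(q)=\log(\beta/\alpha)$.

By Lemma \ref{lem:chi}(2), choose $\gamma(s)>\gamma_s$ so that $\chi$ is minimal at the value $b$ associated with $I$ and $(s,t_\theta(s))$. By \eqref{eq:interval}, for every $y\in\R$,
\begin{equation}\label{eq:max}
s^2\partial_p\psi_I(s,y)+s'\mu\,\partial_t\psi_I(s,y)\le\gamma(s)-s,
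\end{equation}
with equality at $y=t_\theta(s)$. At this point, therefore,
\[
s^2\partial_t\partial_p\psi_I+s'\mu\,\partial_t^2\psi_I=0.
\]
Comparing with the derivative of \eqref{eq:slope}, and recalling that $\partial_t^2\psi_I\ne0$, we get $s^2\dot t_\theta=s'\mu$. Hence \eqref{eq:curve} holds for
\[
t(s)=t_\theta(s)-\log\ell,\qquad\Theta(s)=\psi_I(s,t_\theta(s)),\qquad\ell=e^{t_\theta(q)}/\alpha.
\]

\medskip
\noindent\textbf{Step 2: the constant.}
Inequality \eqref{eq:max} also holds in the case $\beta=\alpha$. By \eqref{eq:scaling} and \eqref{eq:curve}, it shows that $\psi_J(s,t(s))-\Theta(s)$ is nonincreasing for every interval $J$. Thus $\F_{p,q}^{\beta,\alpha}(J)\le e^{\Theta(p)-\Theta(q)}$.

If $\beta=\alpha$, the right-hand side is $\pi_p/\pi_q$, and it is approached by long intervals. If $\beta>\alpha$, equality holds for $J=(0,\ell)$, and the right-hand side exceeds $\pi_p/\pi_q$ because $\gamma(s)>\gamma_s$. In both cases
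\[
C_{p,q}(\beta/\alpha)=e^{\Theta(p)-\Theta(q)}.
\]

\medskip
\noindent\textbf{Step 3: conclusion.}
We check that \eqref{eq:diffN} applies to $\Omega_j$ at each point $(s,t(s))$. This is clear under (a). Under (b) we have $s'\le4$. Under (c), note that $\pi_s\le2(s+1)^{1/s}\le4$, as one sees by testing with the distance from the endpoints. By \eqref{eq:buser},
\[
\lambda_s(\Omega_j,e^{t(s)})^{1/s}\le\lambda_s(\Omega_j)^{1/s}\le\lambda_s(\Omega)^{1/s}\le2h(\Omega).
\]
As $t$ is nondecreasing, \eqref{eq:b} gives $b^{s'-1}\ge\alpha/(2h(\Omega))\ge(s')^3/2$.

Set $D_j(s)=\psi_{\Omega_j}(s,t(s))-\Theta(s)$. By \eqref{eq:touch}, \eqref{eq:curve} and \eqref{eq:diffN}, its upper right Dini derivative is at most
\[
\partial_p\phi+\dot t\,\partial_t\phi-\dot\Theta\le-s^{-2}\,\mathcal R\big(\Omega_j,s,t(s),\gamma(s)\big).
\]
Lemma \ref{lem:approx} and \eqref{eq:fatou} now give
\[
\psi_\Omega(p,\log\beta)-\psi_\Omega(q,\log\alpha)<\Theta(p)-\Theta(q),
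\]
which is \eqref{eq:main}.
\end{proof}

In the plane, the stronger inequality \eqref{eq:diff2} allows us to follow more curves.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By \eqref{eq:scaling} we may take $J=I$. If $\F_{p,q}^{\beta,\alpha}(I)<\pi_p/\pi_q$, we lower $\alpha$ until equality holds; this does not decrease the left-hand side of \eqref{eq:plane}. We may thus assume that $\F_{p,q}^{\beta,\alpha}(I)\ge\pi_p/\pi_q$, and we must show that $\lambda_q(\Omega,\alpha)>\lambda_q(I,\alpha)$.

Define $\Theta$ by requiring that $\Theta(s)-\log\pi_s$ be affine and that
\[
\Theta(q)=\psi_I(q,\log\alpha),\qquad\Theta(p)=\psi_I(p,\log\beta).
\]
This affine function is negative and nondecreasing. Hence $\gamma(s):=s+s^2\dot\Theta\ge\gamma_s$. Moreover, by Lemma \ref{lem:interval} there is a smooth function $t(s)$ with $\psi_I(s,t(s))=\Theta(s)$. Differentiating this relation and using \eqref{eq:interval}, we obtain
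\begin{equation}\label{eq:curve2}
s^2\dot t=s'\chi(b(s)),\qquad b(s)=e^{(s-1)(t(s)-\Theta(s))}.
\end{equation}

By \eqref{eq:lip} and the contraction principle, the equation
\begin{equation}\label{eq:fixed}
D_j(s)=\psi_{\Omega_j}\big(s,t(s)+D_j(s)\big)-\Theta(s)
\end{equation}
defines a continuous function $D_j$. By Lemma \ref{lem:approx}, $D_j$ converges pointwise to the solution $D$ of the same equation for $\Omega$. The choice of $J$ means that $D(p)=0$.

Fix $s_0\in[q,p)$, and let $\phi$ be the function \eqref{eq:touch} for $\Omega_j$ at $(s_0,t(s_0)+D_j(s_0))$. By \eqref{eq:fixed}, the corresponding number \eqref{eq:b} is exactly $b(s_0)$. Let $\tilde D$ solve \eqref{eq:fixed} with $\phi$ in place of $\psi_{\Omega_j}$. Near $s_0$ it is of class $C^1$, because $0<\partial_t\phi<1$. The map $y\mapsto\psi_{\Omega_j}(s,t(s)+y)-y$ is strictly decreasing, so $D_j\le\tilde D$, with equality at $s_0$. At $s_0$, \eqref{eq:diff2} and \eqref{eq:curve2} give
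\[
(1-\partial_t\phi)\frac{d\tilde D}{ds}=\partial_p\phi+\dot t\,\partial_t\phi-\dot\Theta\le-\frac{\mathcal R}{s_0^2}.
\]
The upper right Dini derivative of $D_j$ at $s_0$ is therefore at most $-\mathcal R/s_0^2$. Lemma \ref{lem:approx} and \eqref{eq:fatou} yield $D(q)>0$. By \eqref{eq:lip}, this implies $\psi_\Omega(q,\log\alpha)>\Theta(q)$, as required.
\end{proof}

\section{Sharpness and consequences}\label{sec:sharp}

\subsection*{Slabs}
The argument used for Dirichlet eigenvalues in \cite{DP26} carries over to the Robin case.

\begin{proposition}\label{prop:slabs}
Let $J$ be a bounded interval and $J_R=J\times(-R,R)^{N-1}$. Then $\lambda_p(J_R,\beta)\to\lambda_p(J,\beta)$ as $R\to\infty$.
\end{proposition}
\begin{proof}
In \eqref{eq:rayleigh}, discard the lateral boundary and all derivatives except the first. Fubini's theorem then gives $\lambda_p(J_R,\beta)\ge\lambda_p(J,\beta)$. Conversely, let $y$ be the first eigenfunction of $J$, and let $0\ne\eta\in C_c^\infty((-1,1)^{N-1})$. The function $y(x_1)\eta(x'/R)$ vanishes on the lateral boundary, and its derivatives in $x'$ are $O(1/R)$. Its quotient therefore tends to $\lambda_p(J,\beta)$.
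\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After Proposition \ref{prop:main}, only the last assertion is left. Proposition \ref{prop:slabs} gives $\F_{p,q}^{\beta,\alpha}(J_R)\to\F_{p,q}^{\beta,\alpha}(J)$ for every interval $J$. It suffices to take a maximizing sequence of intervals and a diagonal sequence.
\end{proof}

\begin{remark}\label{rem:dirichlet}
Fix any $N\ge2$, any bounded convex $\Omega\subset\R^N$ and any $1<q<p<\infty$. Condition (c) holds for all large $\alpha=\beta$, and in the limit \eqref{eq:main} gives
\[
\frac{\lambda_p(\Omega)^{1/p}}{\lambda_q(\Omega)^{1/q}}\le\frac{\pi_p}{\pi_q}.
\]
This recovers the value of the Dirichlet supremum without using log-concavity. The strict sign in \eqref{eq:DP}, proved in \cite{DP26}, does not follow from this limit.
\end{remark}

\subsection*{Planar sets with a prescribed eigenvalue}

\begin{corollary}\label{cor:plane}
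Let $1<q<p<\infty$ and $\alpha,\beta>0$, and let $J$ be an interval with $\F_{p,q}^{\beta,\alpha}(J)\ge\pi_p/\pi_q$. Among bounded convex open sets $\Omega\subset\R^2$ with $\lambda_p(\Omega,\beta)=\lambda_p(J,\beta)$, the infimum of $\lambda_q(\Omega,\alpha)$ is $\lambda_q(J,\alpha)$, and it is not attained.
\end{corollary}
\begin{proof}
Theorem \ref{thm:plane} gives $\lambda_q(\Omega,\alpha)>\lambda_q(J,\alpha)$. By \eqref{eq:scaling}, \eqref{eq:lip} and Proposition \ref{prop:slabs}, there are factors $\ell_R\to1$ such that $\lambda_p(\ell_RJ_R,\beta)=\lambda_p(J,\beta)$. For the same reasons, $\lambda_q(\ell_RJ_R,\alpha)\to\lambda_q(J,\alpha)$.
\end{proof}

\section{Further questions}\label{sec:further}
Theorem \ref{thm:main} leaves one case undecided: $N\ge3$, $1<q<4/3$ and $\min\{\alpha,\beta\}<(q')^3h(\Omega)$. The number $4/3$ comes from the elementary estimates of Lemma \ref{lem:extension}, and we attach no geometric meaning to it.

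We also do not know whether Theorem \ref{thm:plane} holds for $N\ge3$. Both questions would be settled by proving \eqref{eq:diff2} in every dimension. The obstacle is the term $\int_{\partial\Omega}fc_0\diver_{\partial\Omega}\tau\dH$ in \eqref{eq:field}. When $N\ge3$, integration by parts leaves a contribution from the mean curvature of the level sets of $u|_{\partial\Omega}$ within $\partial\Omega$, and we have no control on its sign.

Finally, it is natural to ask for the Robin counterpart of the description of maximizing sequences in \cite{Sar26}. When $\beta>\alpha$ the optimal interval has finite length, so the answer should involve the size of the sets as well as their shape.

\end{document}
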